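# Induced poset saturation is not bounded-or-linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keszegh, Lemons, Martin, Pálvölgyi and Patkós conjectured that the induced saturation number $\mathrm{sat}^*(n,P)$ of every finite poset $P$ is either bounded or at least $n+1$. We disprove this conjecture. A nine-element poset has saturation number $\Theta(\sqrt n)$, so the general lower bound of Freschi, Piga, Sharifzadeh and Treglown is tight up to a constant factor. A seven-element poset has saturation number $\Theta(n^{2/3})$. Moreover, infinitely many polynomially separated growth rates occur between $\sqrt n$ and $n$.

## 1. Introduction

All posets are finite and all copies are induced. A family $\mathcal F\subseteq 2^{[n]}$ is *$P$-saturated* if it contains no copy of $P$, but adding any other subset of $[n]$ creates one. The least size of such a family is $\mathrm{sat}^*(n,P)$, introduced by Ferrara et al. [3]. The central problem in the area is to determine how this function can grow.

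Keszegh, Lemons, Martin, Pálvölgyi and Patkós [10] proved that it is either bounded or at least $\log_2 n$, and made the following conjecture.

**Conjecture** ([10]). For every poset $P$, either $\mathrm{sat}^*(n,P)=O(1)$ or $\mathrm{sat}^*(n,P)\ge n+1$.

The best general lower bound is due to Freschi, Piga, Sharifzadeh and Treglown [4]: an unbounded saturation number is at least $\min\{2\sqrt n,\,n/2+1\}$. They asked whether this is essentially best possible. Bastide, Groenland, Ivan and Johnston [1] proved a polynomial upper bound for every $P$.

Recent results have supported the conjecture. Ivan and Wang [9] proved linear growth for the poset $\mathcal N$. Ivan and Jaffe showed that the diamond has saturation number $n+1$ [7], and that every poset on at most four points has bounded or linear saturation number [8]. Çiçeksiz, Falgas-Ravry, Lato and Sharifzadeh [2] conjectured a bounded-or-linear dichotomy in all hypergrids, including the Boolean lattice.

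We show that these conjectures are false. Let $V_s$ consist of one element below $s$ pairwise incomparable elements, and let $\Lambda_s$ be its dual. Write $+$ for disjoint union and $\mathbf 1$ for the one-point poset. Put
$$Q=V_2+\Lambda_2+\mathbf 1+\mathbf 1+\mathbf 1,\qquad P_s=V_s+\Lambda_s+\mathbf 1\quad(s\ge2).$$

**Theorem A.** $\mathrm{sat}^*(n,Q)=\Theta(\sqrt n)$. For every $m\ge6$ we have $\mathrm{sat}^*(m^2,Q)\le 4m+6$.

Together with [4], this shows that $\sqrt n$ is exactly the slowest possible unbounded order of growth. The conjecture cannot be repaired by allowing $\sqrt n$ as a third possibility, or by allowing any finite list of orders.

**Theorem B.** $\mathrm{sat}^*(n,P_2)=\Theta(n^{2/3})$.

**Theorem C.** There is an absolute constant $C$ such that, for every sufficiently large fixed $s$,
$$\mathrm{sat}^*(n,P_s)=\Omega\big(n^{\frac12+\frac1{4s-2}}\big)\qquad\text{and}\qquad \mathrm{sat}^*(n,P_s)=O\big(n^{\frac12+\frac Cs}\big).$$
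The lower bound holds for all $s\ge2$.

Along a rapidly increasing sequence of values of $s$, these saturation numbers are pairwise separated by positive powers of $n$.

The disproof of the conjecture needs only Lemma 1 and Proposition 3. Section 4 proves the lower bounds in Theorems B and C. Sections 5–7 prove the upper bounds.

## 2. Preliminaries

In this section $P$ denotes $Q$ or $P_s$, except in Lemma 1. These posets are self-dual, so taking complements preserves copies. They are disconnected, so $\emptyset$ and the ground set lie in no copy and belong to every saturated family.

We write $V(U;B_1,\dots,B_s)$ for a copy of $V_s$ with bottom $U$, and $\Lambda(W;A_1,\dots,A_s)$ for a copy of $\Lambda_s$ with top $W$. The copies displayed in this paper are checked using two observations.

- These two copies form $V_s+\Lambda_s$ exactly when $U\not\subseteq W$ and $A_i\not\subseteq B_j$ for all $i,j$.
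- A further set is incomparable with all their members exactly when it contains none of $U,A_1,\dots,A_s$ and is contained in none of $W,B_1,\dots,B_s$.

Call elements $a<b$ of a poset *twins* if every other element is above both, below both, or incomparable with both. Neither $Q$ nor $P_s$ has twins. The following argument is known; compare [12], [4] and [2].

**Lemma 1.** Let $P$ have no twins, let $\mathcal F\subseteq2^{[n]}$ be a nonempty $P$-saturated family, and let $x\in[n]$. If $A$ is minimal among the members containing $x$, then $A\setminus B=\{x\}$ for some $B\in\mathcal F$. Dually, if $B$ is maximal among the members avoiding $x$, then $A\setminus B=\{x\}$ for some $A\in\mathcal F$. In particular, $|\mathcal F|\ge\sqrt n$.

*Proof.* Suppose the first assertion fails, and put $A'=A\setminus\{x\}$. Then $A'\notin\mathcal F$, and every member containing $A'$ contains $A$. By minimality, every member properly contained in $A$ is contained in $A'$. So $A$ and $A'$ are twins in $\mathcal F\cup\{A'\}$.

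A copy of $P$ in this family uses $A'$, and hence does not use $A$. Replacing $A'$ by $A$ gives a copy in $\mathcal F$, a contradiction. The dual assertion is proved in the same way. Every singleton is therefore a difference of two members, so $|\mathcal F|^2\ge n$. ∎

Our constructions exist for special values of $n$. To reach all $n$ we stack them, in the spirit of [6]. Let $P^-$ be $P$ with one isolated point removed. Call a $P$-saturated family $\mathcal F\subseteq2^\Omega$ *stackable* if it contains $P^-$ and, for every $S\in 2^\Omega\setminus\mathcal F$, both families
$$\mathcal F\cup\{S\cup\{*\}\}\qquad\text{and}\qquad\{A\cup\{*\}:A\in\mathcal F\}\cup\{S\}\tag{1}$$
contain $P$. Here $*$ is a new element. If $S$ is a maximal element of some copy of $P$ in $\mathcal F\cup\{S\}$, then the first family contains $P$. If it is a minimal element of some copy, then the second does.

**Lemma 2.** Let $\alpha,c>0$. Suppose that for every large $n$ there is a stackable family with $O(n^\alpha)$ members on a ground set of size between $cn$ and $n$. Then $\mathrm{sat}^*(n,P)=O(n^\alpha)$.

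*Proof.* Let $k=|P|$. Partition $[n]$ into blocks $Z_1,\dots,Z_{2r+1}$ as follows. While the number $n'$ of unused elements exceeds a large constant, take a block of size $k$. Follow it by a block of size between $c(n'-2k)$ and $n'-2k$ carrying a stackable family from the hypothesis. The remaining elements form the last block.

Each odd block has bounded size, at least $k$. Equip it with the $P$-free family consisting of $\emptyset$, the block itself, and one copy of $P^-$. Let $\mathcal F_i$ be the family on $Z_i$. Since $n'$ decreases geometrically, $\sum_i|\mathcal F_i|=O(n^\alpha)$.

Let *layer $i$* consist of the sets $Z_1\cup\dots\cup Z_{i-1}\cup A$ with $A\in\mathcal F_i$, and let $\mathcal F$ be the union of the layers. Sets in different layers are comparable and $P$ is disconnected, so $\mathcal F$ is $P$-free.

Suppose that $S\notin\mathcal F$ and $\mathcal F\cup\{S\}$ is $P$-free. Let $i$ be the first index with $Z_i\not\subseteq S$, and let $j$ be the last index with $Z_j\cap S\ne\emptyset$. Then $j\ge i$. If $j\ge i+2$, then $S$ is incomparable with the copy of $P^-$ in layer $i+1$, which is impossible. So $j\in\{i,i+1\}$.

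If $\ell\in\{i,j\}$ is even, then $S\cap Z_\ell\in\mathcal F_\ell$. This follows from saturation when $i=j$, and from (1) when $j=i+1$. There are therefore only $O(\sum_i|\mathcal F_i|)$ such sets $S$. Any maximal $P$-free extension of $\mathcal F$ is saturated and has size $O(n^\alpha)$. ∎

## 3. Proof of Theorem A

Let $m\ge6$ and $\Omega=[m]^2$. A *line* is a row $R_i=\{i\}\times[m]$ or a column $C_j=[m]\times\{j\}$. Bars denote complements. Put
$$\mathcal R=\{R_i,\overline R_i:i\in[m]\},\qquad \mathcal C=\{C_j,\overline C_j:j\in[m]\},\qquad \mathcal F_0=\{\emptyset,\Omega\}\cup\mathcal R\cup\mathcal C.$$
Rows and complements of columns were used in [4] to show the limits of the counting argument there. We add four more sets. Let
$$H=\{(1,2),(1,3)\},\qquad T=\{(2,1),(3,1)\},$$
$$H'=\{(4,5),(4,6)\},\qquad T'=\{(5,4),(6,4)\},$$
and put $\mathcal F=\mathcal F_0\cup\{H,T,\overline{H'},\overline{T'}\}$. Thus $|\mathcal F|=4m+6$.

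The family $\mathcal F$ is invariant under transposition. It is also invariant under complementation followed by exchanging $i$ and $i+3$, for $i=1,2,3$, in both coordinates. These symmetries permute the four extra sets transitively.

**Proposition 3.** The family $\mathcal F$ is $Q$-saturated and stackable.

*Proof.* **Step 1: $\mathcal F_0$ is $Q$-free and contains $Q^-$.** The only strict inclusions in $\mathcal R\cup\mathcal C$ are $R_i\subset\overline R_k$ and $C_i\subset\overline C_k$ for $i\ne k$.

Every $V_2$ in $\mathcal R$ has the form $V(R_i;\overline R_k,\overline R_l)$. Exactly one member of $\mathcal R$, namely $\overline R_i$, is incomparable with all three sets. The analogous statements hold for $\Lambda_2$ and for $\mathcal C$. Hence a copy of $V_2+\Lambda_2$ in $\mathcal F_0$ has one component in each of $\mathcal R$ and $\mathcal C$, and exactly two isolated points can be added to it.

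**Step 2: $\mathcal F$ is $Q$-free.** Otherwise, take a copy using as few extra sets as possible. By symmetry we may assume that it uses $H$.

Apart from $H$ and $R_1$ themselves, the only members related differently to $H$ and $R_1$ are the sets $\overline C_j$ with $j\notin\{2,3\}$. If the copy uses none of these, then it does not use $R_1$, as $Q$ has no twins. We could then replace $H$ by $R_1$. So the copy uses some $\overline C_j\supset H$.

The members incomparable with both $H$ and $\overline C_j$ are
$$R_2,\dots,R_m,\quad \overline R_1,\quad C_j,\quad \overline C_2,\quad\overline C_3,\quad\text{and } T \text{ if } j=1.$$
This list must contain the three isolated points and the other three-element component. That component cannot use $\overline R_1$: the only listed sets incomparable with $\overline R_1$ are $C_j,\overline C_2,\overline C_3$, and they do not form an antichain. So it is a $V_2$ with tops $\overline C_2,\overline C_3$.

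Thus $H$ is a bottom of the $\Lambda_2$, whose top is $\overline C_j$. The other bottom is a column or $T$. In either case it is contained in $\overline C_2$ or $\overline C_3$, a contradiction.

**Step 3: saturation and condition (1).** Let $S\notin\mathcal F$. Call a line *full* if it is contained in $S$, *empty* if it is disjoint from $S$, and *split* otherwise.

*Case (a): there is both a full line and an empty line.* They are parallel, say rows. Then every column is split, so $S$ is incomparable with every member of $\mathcal C$. Recall that $\mathcal C$ contains $V_2+\mathbf 1$.

If no row is split, there are at least two full rows and two empty rows. The set $S$ and two full rows form a $\Lambda_2$, and two empty rows complete a copy of $Q$ in which $S$ is maximal. Applying this to $\overline S$ and taking complements gives a copy in which $S$ is minimal.

Suppose instead that $R_i$ is split. After complementing if necessary, two other rows $R_k,R_l$ are not full. Then $\Lambda(\overline R_i;R_k,R_l)$, $R_i$ and $S$ complete a copy of $Q$ in which $S$ is isolated. So in Case (a), both families in (1) contain $Q$.

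*Case (b): there is no full line.* Then $S\cup\{*\}$ is incomparable with a copy of $Q^-$ in $\mathcal F_0$. It remains to find a copy of $Q$ in $\mathcal F\cup\{S\}$ in which $S$ is minimal.

Let $S$ meet $a$ rows and $b$ columns. By symmetry assume $1\le a\le b$. Let $R_i$ be a row meeting $S$, and let $C_{j_1},\dots,C_{j_b}$ be the columns meeting $S$. Put $\Lambda^*=\Lambda(\overline R_i;R_k,R_l)$, where $R_k,R_l$ are any two other rows. In the table, $C_e$ and $C_{e'}$ are empty columns, which exist in the cases where they appear.

| Case | $V_2$ | $\Lambda_2$ | Isolated points |
|---|---|---|---|
| $a\ge2,\ b\ge3$ | $V(C_{j_3};\overline C_{j_1},\overline C_{j_2})$ | $\Lambda^*$ | $R_i,\ \overline C_{j_3},\ S$ |
| $a=b=2$ | $V(S;\overline C_e,\overline C_{e'})$ | $\Lambda^*$ | $R_i,\ \overline C_{j_1},\ \overline C_{j_2}$ |
| $a=1,\ b\ge3$ | $V(S;R_i,\overline C_e)$ | $\Lambda^*$ | $\overline C_{j_1},\ \overline C_{j_2},\ \overline C_{j_3}$ |
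| $a=b=1$ | $V(S;R_i,C_{j_1})$ | $\Lambda^*$ | three columns other than $C_{j_1}$ |

This leaves $S=\{i\}\times J$ with $|J|=2$ and $S\neq H$. When $J\ne\{2,3\}$, choose $j\in J\setminus\{2,3\}$ and $y\in\{2,3\}\setminus J$.

| Case | $V_2$ | $\Lambda_2$ | Isolated points |
|---|---|---|---|
| $i=1$ | $V(T;C_1,\overline R_1)$ | $\Lambda(R_1;H,S)$ | three columns other than $C_1$ |
| $i\ne1,\ J=\{2,3\}$ | $V(C_1;\overline C_2,\overline C_3)$ | $\Lambda(\overline C_1;H,S)$ | three rows other than $R_1,R_i$ |
| $i\ne1,\ J\ne\{2,3\}$ | $V(H;R_1,\overline C_j)$ | $\Lambda(\overline C_y;C_j,S)$ | three rows other than $R_1,R_i$ |

*Case (c): there is no empty line.* This follows from Case (b) by the complementation symmetry. ∎

Lemma 1, Lemma 2 and Proposition 3 prove Theorem A.

**Remark.** The conjecture also fails for connected posets, and even for lattices. Let $\widehat Q$ be $Q$ with a greatest and a least element added. Every $Q$-saturated family contains $\emptyset$ and $[n]$, and so is $\widehat Q$-saturated. Since $\widehat Q$ has no twins, $\mathrm{sat}^*(n,\widehat Q)=\Theta(\sqrt n)$.

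## 4. The lower bound for $P_s$

We use the Kővári–Sós–Turán theorem [11]. Suppose a bipartite graph has parts of sizes $a$ and $b$, and no $s$ vertices in the second part have $t$ common neighbours. Then it has at most $(t-1)^{1/s}a^{1-1/s}b+(s-1)a$ edges.

**Proposition 4.** For every $s\ge2$, $\ \mathrm{sat}^*(n,P_s)=\Omega(n^{s/(2s-1)})$.

*Proof.* Suppose that $\mathcal F$ is $P_s$-saturated and $f=|\mathcal F|\le\varepsilon n^{s/(2s-1)}$, where $\varepsilon>0$ is sufficiently small in terms of $s$. In particular, $f\le\varepsilon n^{2/3}$. Put $\eta=1/(10s)$.

Let $d_x$ be the number of minimal members containing $x$, and $c_x$ the number of maximal members avoiding $x$. Lemma 1 gives $\sum_x d_x\le f^2$ and $\sum_x c_x\le f^2$. So at least $n/2$ elements $x$ satisfy $c_x+d_x\le4f^2/n$.

For each such $x$, choose $A,B\in\mathcal F$ with $A\setminus B=\{x\}$ and with $A$ minimal among the members containing $x$. Regard $AB$ as an edge labelled $x$ in a bipartite graph on two copies of $\mathcal F$, with $A$ on the left.

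Repeatedly delete vertices of degree less than $\delta=n/(8f)$. This leaves a graph $G$ with at least $n/4$ edges and minimum degree at least $\delta$. We have $\delta\ge1/(8\varepsilon)$, and every label $x$ satisfies
$$c_x+d_x\le 32\varepsilon^3\delta .$$
Write $N(\cdot)$ for neighbourhoods in $G$. Distinct edges have distinct labels. So if $AB$ has label $x$, then every member of $N(B)\setminus\{A\}$ avoids $x$, and every member of $N(A)\setminus\{B\}$ contains $x$. In particular, every neighbourhood is an antichain.

**Claim.** For every edge $AB$, at most an $\eta$-fraction of the pairs $(A',B')\in N(B)\times N(A)$ satisfy $A'\not\subseteq B'$.

Let $x$ be the label of $AB$. Partition $N(B)\setminus\{A\}$ into at most $c_x$ classes by assigning to each set a maximal $x$-avoiding member $M$ above it. Partition $N(A)\setminus\{B\}$ into at most $d_x$ classes by assigning to each set a minimal $x$-containing member $J$ below it.

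Suppose that distinct $A_1,\dots,A_s$ in the class of $M$, and distinct $B_1,\dots,B_s$ in the class of $J$, satisfy $A_i\not\subseteq B_j$ for all $i,j$. Then
$$V(J;B_1,\dots,B_s),\qquad\Lambda(M;A_1,\dots,A_s),\qquad A$$
form $P_s$. Indeed, $J$ and $A$ contain $x$ while $M$ does not, and $A_i\not\subseteq A\not\subseteq B_j$. Also $J\not\subseteq A$, by the minimality of $A$ and because $J\subseteq B_1$.

Hence the non-inclusion graph between any two classes is $K_{s,s}$-free. Its density is at most $\eta/2$ when both classes have size at least a suitable $L=L(s)$. The smaller classes, together with $A$ or $B$, cover at most $1+32L\varepsilon^3\delta\le\eta\delta/4$ vertices on each side. This proves the claim.

Below, random walks in $G$ move to a uniformly chosen neighbour at each step. Call an edge $AB$ *good* if both of the following hold.

- (G1) For the random walk $B\to U\to W$, we have $\Pr(A\not\subseteq W)\le4\eta$.
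- (G2) For the random walk $A\to W\to U$, we have $\Pr(U\not\subseteq B)\le4\eta$.

For fixed $B$, the average of the probability in (G1) over $A\in N(B)$ is at most $\eta$, by the claim for the edges $UB$. So (G1) fails for at most a quarter of the edges. The same holds for (G2), by the claim for the edges $AW$.

There are thus at least $n/8$ good edges, while $f^{2-1/s}\le\varepsilon n$. By Kővári–Sós–Turán, the good edges contain a complete bipartite graph with left vertices $A_0,\dots,A_{2s-1}$ and right vertices $B_1,\dots,B_s$.

*Case 1: at least half the members of $N(A_0)$ contain at least $s$ of $A_1,\dots,A_{2s-1}$.* Take the random walk $A_0\to W\to U$. By (G2), the probability that $U\not\subseteq B_j$ for some $j$ is at most $4s\eta<1/2$. So, after relabelling, some outcome gives
$$V(U;B_1,\dots,B_s),\qquad \Lambda(W;A_1,\dots,A_s),\qquad A_0 .$$
This is a copy of $P_s$. The required non-inclusions come from the edges of $G$ and from the antichains $N(W)$ and $N(B_1)$. Note that $A_0\ne U$, since $U\subseteq B_1$.

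*Case 2: more than half the members of $N(A_0)$ contain at most $s-1$ of $A_1,\dots,A_{2s-1}$.* Call $B\in N(A_0)$ *typical* if it contains all but at most a $1/(2s)$-fraction of the members of $N(B_1)$. By the claim for $A_0B_1$, at most a fifth of $N(A_0)$ is not typical.

So there are at least $3\delta/10$ typical sets, each failing to contain some $s$ of $A_1,\dots,A_{2s-1}$. Since $\delta$ is large, the pigeonhole principle gives distinct typical $B'_1,\dots,B'_s$ such that, after relabelling, $A_i\not\subseteq B'_j$ for all $1\le i,j\le s$.

Take the random walk $B_1\to U\to W$. The probability that $U\not\subseteq B_j'$ for some $j$ is at most $1/2$. By (G1), the probability that $A_i\not\subseteq W$ for some $1\le i\le s$ is at most $2/5$. So some outcome gives
$$V(U;B'_1,\dots,B'_s),\qquad\Lambda(W;A_1,\dots,A_s),\qquad B_1 .$$
The set $B_1$ contains none of $U,A_1,\dots,A_s$, so it differs from $W$ and from every $B_j'$. Since $N(U)$ and $N(A_0)$ are antichains, we again have a copy of $P_s$.

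Both cases contradict the assumption that $\mathcal F$ is $P_s$-free. ∎

## 5. Saturated families from bipartite graphs

Let $\Gamma$ be a nonempty bipartite graph with parts $X,Y$, whose edges are partitioned into copies of $K_{s,s}$ called *cells*. Let $\Omega$ be the set of cells, and let $E_z$ be the set of cells containing the vertex $z$.

For a vertex $u$ and cells $x,y\in E_u$, write $x\to_u y$ if there are

- a neighbour $v\in x$ of $u$, and distinct neighbours $v_1,\dots,v_{s-1}\in y$ of $u$, and
- distinct common neighbours $w,u_1,\dots,u_s$ of $v_1,\dots,v_{s-1}$, all different from $u$,

such that $w\notin x$, and $v$ is adjacent to $w$ but to none of $u_1,\dots,u_s$.

We call $\Gamma$ *admissible*, with parameter $\delta$, if the following hold.

- (C1) $\Gamma$ contains no $K_{s,s+1}$, in either orientation.
- (C2) All degrees are at least $\delta$, and any two vertices have at most $\delta/(10s)$ common neighbours.
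- (C3) For every vertex $u$, the digraph $\to_u$ on $E_u$ is strongly connected.

Condition (C2) implies $\delta\ge10s^2$, as well as the following property.

> (†) If $z$ is a vertex and $Z$ is a set of at most $2s$ other vertices on the same side, then at least $4\delta/5$ neighbours of $z$ have no neighbour in $Z$.

Define *lower sets* $A_u=E_u$ for $u\in X$, and *upper sets* $B_v=\Omega\setminus E_v$ for $v\in Y$. Let $\mathcal F_\Gamma$ consist of these sets together with $\emptyset$ and $\Omega$. Then
$$A_u\subseteq B_v\iff u\text{ and }v\text{ are not adjacent}.$$
By (†), the lower sets form an antichain, as do the upper sets. Each upper set contains at least $4\delta/5$ lower sets, and so is contained in no lower set. Exchanging $X$ and $Y$ corresponds to taking complements, so every statement below has a dual.

**Lemma 5.** Let $\Gamma$ be admissible.

(a) $\mathcal F_\Gamma$ is $P_s$-free and contains $P_s^-$.

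(b) If $\emptyset\ne S\subsetneq A_u$, then $\mathcal F_\Gamma\cup\{S\}$ contains a copy of $P_s$ in which $S$ is minimal.

(c) Suppose $S\subseteq\Omega$ is contained in no lower set. Let $D\subseteq X$ satisfy $|D|\le\delta/2$ and $\bigcup_{u\in D}A_u\subsetneq S$. Adjoin to $\mathcal F_\Gamma\setminus\{\emptyset,\Omega\}$ a new point $\sigma$, lying above exactly the $A_u$ with $u\in D$ and below exactly the upper sets containing $S$. The resulting poset contains $P_s$.

*Proof.* (a) A copy of $P_s^-$ has the form
$$V(A_u;B_{v_1},\dots,B_{v_s}),\qquad\Lambda(B_v;A_{u_1},\dots,A_{u_s}),\tag{2}$$
where every $u_i$ is adjacent to every $v_j$. An additional isolated lower or upper set would extend this $K_{s,s}$ to a $K_{s,s+1}$, contrary to (C1).

To find (2), let the $u_i$ and $v_j$ be the vertices of a cell. By (†), choose $v\in Y$ adjacent to no $u_i$, and then a neighbour $u$ of $v$ adjacent to no $v_j$.

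(b) By (C3), there are $x\in S$ and $y\in A_u\setminus S$ with $x\to_u y$. Take vertices witnessing this. The only cell containing both $u$ and $v_j$ is $y$, so $S\subseteq B_{v_j}$. The cell $x$ shows that $S\not\subseteq B_v$ and $S\not\subseteq A_w$. Hence
$$V(S;A_u,B_{v_1},\dots,B_{v_{s-1}}),\qquad\Lambda(B_v;A_{u_1},\dots,A_{u_s}),\qquad A_w$$
form $P_s$.

(c) Choose a cell $x\in S$ with no vertex in $D$. Let its vertices be $u_1,\dots,u_s\in X$ and $v_1,\dots,v_s\in Y$. Call $v\in Y$ *live* if it lies in a cell of $S$, that is, if $S\not\subseteq B_v$.

Suppose some live $v$ is adjacent to no $u_i$. By (†), it has a neighbour $u\notin D$ adjacent to no $v_j$. Then (2) and $\sigma$ form $P_s$.

So assume that every live vertex is adjacent to some $u_i$. All neighbours of a vertex of $D$ are live, so (†) forces $D=\emptyset$. Since $S$ lies in no lower set, it contains a second cell $x'$, with vertices $u'_1,\dots,u'_s\in X$ and $v'_1,\dots,v'_s\in Y$. By (C1), we may assume $u'_s\notin x$.

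By (†), $u'_s$ has a neighbour $v$ adjacent to none of $u_1,\dots,u_s,u'_1,\dots,u'_{s-1}$. This $v$ is not live, so $\sigma<B_v$. Choose a neighbour $u$ of $v$ adjacent to no $v'_j$. Then
$$V(A_u;B_{v'_1},\dots,B_{v'_s}),\qquad\Lambda(B_v;\sigma,A_{u'_1},\dots,A_{u'_{s-1}}),\qquad A_{u'_s}$$
form $P_s$. ∎

For $S\subseteq\Omega$, put $D(S)=\{u\in X:A_u\subseteq S\}$ and $U(S)=\{v\in Y:S\subseteq B_v\}$. There are no edges between $D(S)$ and $U(S)$.

**Corollary 6.** Let $\Gamma$ be admissible, and let $\mathcal F\subseteq2^\Omega$ be any $P_s$-saturated extension of $\mathcal F_\Gamma$. Then $\mathcal F$ is stackable. If $S\in\mathcal F\setminus\mathcal F_\Gamma$ and $|D(S)|\le\delta/2$, then $S=\bigcup_{u\in D(S)}A_u$, and hence $|D(S)|\ge2$. The dual statement holds for $U(S)$.

*Proof.* For $S\notin\mathcal F$, the second family in (1) contains $P_s$, by Lemma 5(b) or by Lemma 5(c) with $D=\emptyset$. The first does too, by duality.

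Now let $S\in\mathcal F\setminus\mathcal F_\Gamma$ with $|D(S)|\le\delta/2$. Then $S$ contains no upper set, and by Lemma 5(b) it lies in no lower set. If the stated equality failed, Lemma 5(c) with $D=D(S)$ would give a copy of $P_s$ in $\mathcal F$. ∎

## 6. Proof of Theorem B

We use an additive version of Füredi's $K_{2,3}$-free graph [5]. Let $q\ge64$ be a power of $2$. Let $X$ and $Y$ be copies of $\mathbb F_q\times(\mathbb F_q/\mathbb F_2)$, where the quotient is of additive groups. Join $(a,b)\in X$ to $(m,c)\in Y$ when
$$b+c=am\quad\text{in }\mathbb F_q/\mathbb F_2 .$$
This graph $\Gamma$ is $q$-regular, and $|X|=|Y|=q^2/2$. Two vertices on the same side have no common neighbour if their first coordinates agree, and exactly two otherwise.

For each pair of cosets $\{a,a+1\}$ and $\{m,m+1\}$, the vertices with these first coordinates induce a $2$-regular graph. Its components are the $4$-cycles
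$$(a,b),\quad(m,\,b+am),\quad(a+1,\,b+m),\quad(m+1,\,b+am+a).$$
We take these as the cells, so $|\Omega|=q^3/8$. Conditions (C1) and (C2) hold with $s=2$ and $\delta=q$.

For (C3), take distinct $x,y\in E_u$ and neighbours $v\in x$ and $v_1\in y$ of $u$. Let $w$ be their second common neighbour. Then $w\notin x$, since otherwise $u$ and $w$ would have three common neighbours. Any two further neighbours $u_1,u_2$ of $v_1$ now witness $x\to_u y$.

**We claim that $\mathcal F_\Gamma$ is already saturated.** Otherwise, let $S\notin\mathcal F_\Gamma$ belong to a saturated extension, and write $D=D(S)$ and $U=U(S)$. By Corollary 6, $|D|,|U|\ge2$. Since $\Gamma$ is regular and has no edges between $D$ and $U$,
$$|D|+|U|\le q^2/2.\tag{3}$$

Let $v_1\in Y\setminus U$ be non-adjacent to some $u\in D$. Suppose that $v_1$ has four neighbours outside $D$. Their first coordinates are distinct, so one of them, $w$, has a common neighbour $v$ with $u$. As $v\ne v_1$, two of the four, say $u_1,u_2$, are not adjacent to $v$. Then
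$$V(A_u;S,B_{v_1}),\qquad\Lambda(B_v;A_{u_1},A_{u_2}),\qquad A_w$$
form $P_2$. So every such $v_1$ has at most three neighbours outside $D$.

Fix $u_0\in D$. Its $q$ neighbours lie outside $U$, and at most two of them are adjacent to all of $D$. Each of the others has at least $q-4$ neighbours in $D\setminus\{u_0\}$. Every vertex of $D\setminus\{u_0\}$ is counted at most twice here, so
$$|D|\ge(q-2)(q-4)/2>q^2/4.$$
By duality $|U|>q^2/4$, contradicting (3).

Thus, for $n=q^3/8$, the family $\mathcal F_\Gamma$ is saturated and stackable, and has $q^2+2=4n^{2/3}+2$ members. Lemma 2 and Proposition 4 complete the proof. ∎

## 7. Proof of Theorem C

The lower bound is Proposition 4. The upper bound uses a random construction. Implied constants may depend on $s$ unless they are stated to be absolute.

**Lemma 7.** There is an absolute constant $C$ with the following property. Fix $s\ge4C$ and put $\theta=C/s$. For every sufficiently large prime $q$, there is an admissible graph with $O(q)$ vertices, $\Theta(q^{2-\theta})$ cells and $\delta=q^{1-\theta}/2$, which also satisfies:

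- (C4) There is an edge between any $D\subseteq X$ and $U\subseteq Y$ with $|D|,|U|\ge\delta/(2s)$.

*Proof.* **The gadget.** Arrange six copies of $K_{s,s}$ cyclically. Let consecutive copies share $s-1$ vertices, alternately on the left and on the right, with no other vertices shared. The resulting graph $\Gamma_0$ has six edge-disjoint cells and $h=3s+3$ vertices on each side. On each side of each cell there are $s-1$ vertices with $2s$ common neighbours.

Any $s$ vertices on one side either include a vertex of degree $s$ or meet two of the shared sets. In the latter case they have at most $s-1$ common neighbours. So $\Gamma_0$ satisfies (C1).

**The graph.** In the plane $\mathbb F_q^2$, let
$$X=\{1,\dots,h\}\times\mathbb F_q,\qquad Y=\{h+1,\dots,2h\}\times\mathbb F_q.$$
Select each non-vertical line independently with probability $p=q^{-\theta}\ge q^{-1/4}$. On the $2h$ vertices of each selected line, place a copy of $\Gamma_0$ by an independent, uniformly random, side-preserving bijection. Let $\Gamma$ be the union of these copies.

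Two copies share at most one vertex, so the cells are edge-disjoint. A pair in $X\times Y$ is an edge with probability $\Theta(p)$, and this event depends only on the line through the pair. We show that each required property holds with probability tending to $1$.

**Size and (C2).** By Chernoff's bound, there are $\Theta(pq^2)$ cells, and every vertex lies on at least $\delta=pq/2$ selected lines.

Fix two vertices $z,z'$ on one side and a vertical line on the other side. The points of that line not collinear with $z,z'$ are common neighbours independently, each with probability at most $p^2$. Since $p^2q\ge\sqrt q$, Chernoff's bound shows that every pair has $O(p^2q)=o(\delta)$ common neighbours.

**(C4).** Let $k=\lceil\delta/(2s)\rceil$. The pairs between two given $k$-sets lie on at least $k^2/h^2$ lines. So the probability that none is an edge is $\exp(-\Omega(pk^2))$. There are at most $(hq)^{2k}$ choices of sets, and $pk=\Omega(\sqrt q)$, so a union bound applies.

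**(C3).** Fix a vertex $u$. Condition on the outcomes for all lines through $u$, with at least $\delta$ of them selected. For each $y\in E_u$, fix the following vertices in its gadget:

- a neighbour $v(y)\in y$ of $u$;
- $s-1$ neighbours of $u$ in $y$ that have $2s$ common neighbours in the gadget;
- $s+1$ of those common neighbours, $w(y),u_1(y),\dots,u_s(y)$, all different from $u$.

Suppose $x,y\in E_u$ lie on different lines. Then $x\to_u y$ holds whenever $v(x)$ is adjacent to $w(y)$ and to no $u_i(y)$. This event depends on a set $L(x,y)$ of $s+1$ distinct lines, none through $u$, and has probability $\Omega(p)$.

Now fix any $x,y\in E_u$. Choose one cell $z\in E_u$ from each selected line through $u$ other than the lines of $x$ and $y$. A given line belongs to $L(x,z)\cup L(z,y)$ for at most $2h$ choices of $z$, since it has only $2h$ vertices. A line in $L(x,z)\cap L(z,y)$ must be one of the at most $s+1$ lines joining $v(x)$ to $w(y),u_1(y),\dots,u_s(y)$.

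We can therefore keep $\Omega(pq)$ choices of $z$ for which all the sets $L(x,z)$ and $L(z,y)$ are pairwise disjoint. The probability that there is no path $x\to_u z\to_u y$ is then $\exp(-\Omega(p^3q))$. Since $p^3q\ge q^{1/4}$, a union bound gives (C3).

**(C1).** Put $M=2s+1$. The Szemerédi–Trotter theorem [13] says that, for $M$ points in the real plane and $k\geq2$, the number of lines containing at least $k$ of them is $O(M^2/k^3+M/k)$, with an absolute constant. Summing over dyadic $k$ gives an absolute constant $\gamma\in(0,1)$ with the following property.

> (‡) The lines containing more than $1/\gamma$ but at most $\gamma M$ of the points cover at most $M^2/10$ pairs of points.

For large $q$, (‡) also holds for any $M$ points of $X\cup Y$. To see this, fix their first coordinates. Each coincidence or collinearity is then the vanishing of an integer linear form in the second coordinates, with coefficients bounded by $2h$. For large $q$, every set of such forms has the same rank over $\mathbb F_q$ as over $\mathbb Q$. So a generic rational zero of the forms that vanish on our configuration gives $M$ distinct real points with exactly the same collinear triples.

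Suppose $\Gamma$ contains a $K_{s,s+1}$. Its $M$ vertices are not all collinear, since $\Gamma_0$ satisfies (C1). There are two possibilities.

*Some non-vertical line $\ell$ contains more than $\gamma M$ of the vertices.* Then $\ell$ contains $r=\lceil\gamma s\rceil$ vertices from one side of the copy. We may assume that a vertex on the other side lies off $\ell$; if that whole side lies on $\ell$, exchange the sides. This vertex is joined to $\ell$ by $r$ distinct selected lines. The expected number of such configurations is $O(q^3p^{\gamma s})$.

*No such line exists.* The copy has $s(s+1)\ge M^2/5$ edges. By (‡), they lie on at least $\gamma^2M^2/10$ distinct lines. The expected number of such copies is $O(q^Mp^{\gamma^2M^2/10})$.

With $C=10/\gamma^2$, both expectations tend to zero. ∎

Take $\Gamma$ from Lemma 7, and let $\mathcal F$ be any saturated extension of $\mathcal F_\Gamma$. We show that $|\mathcal F|=O(q\log q)$.

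For $S\in\mathcal F\setminus\mathcal F_\Gamma$, (C4) shows that $D(S)$ or $U(S)$ has size less than $\delta/(2s)$. By duality, it suffices to count the sets with $|D(S)|=k$, for each $2\le k<\delta/(2s)$. By Corollary 6, each such set is the union of the lower sets it contains. So, for fixed $k$, these sets form an antichain.

Suppose that $s$ of them, $S_1,\dots,S_s$, contain the same $A_u$. The set $D^*=\bigcup_i D(S_i)$ has size less than $\delta/2$. Choose a neighbour $v$ of $u$. In $X\setminus D^*$, choose a neighbour $w$ of $v$ and $s$ non-neighbours $u_1,\dots,u_s$ of $v$. Then
$$V(A_u;S_1,\dots,S_s),\qquad\Lambda(B_v;A_{u_1},\dots,A_{u_s}),\qquad A_w$$
form $P_s$, a contradiction.

Double counting now shows that there are at most $(s-1)|X|/k$ such sets. Summing over $k$ gives $|\mathcal F|=O(q\log q)$.

The family $\mathcal F$ is stackable by Corollary 6, and its ground set has size $\Theta(q^{2-\theta})$. Since $1/(2-\theta)<1/2+\theta$, Bertrand's postulate and Lemma 2 give
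$$\mathrm{sat}^*(n,P_s)=O(n^{1/2+C/s}).\qquad∎$$

## 8. Open questions

Our results do not decide whether $\mathrm{sat}^*(n,P)=O(n)$ for every poset $P$. They also leave open the exact order of $\mathrm{sat}^*(n,P_s)$ for $s\ge3$. More generally, for which $\alpha\in[1/2,1]$ is there a poset with saturation number $\Theta(n^\alpha)$? Finally, by [8] and Theorem B, the smallest poset whose saturation number is neither bounded nor linear has five, six or seven elements.
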